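\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\def\co{\colon\thinspace}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathfrak s}
\newcommand{\ttt}{\mathfrak t}
\newcommand{\uu}{\mathfrak u}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Knot Floer homology, four-manifolds\\ and the twisting of monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the fractional Dehn twist coefficient of a fibered knot cannot decrease along a null-homologous annulus in a smooth cobordism with $H_1=0$ between homology spheres, provided that the cobordism induces a nonzero map on the topmost Floer group. In particular, if two strongly quasipositive fibered knots have the same genus and the second is obtained from the first by changing positive crossings, then the coefficient does not decrease and the number of prime summands does not increase. It follows that L-space knots with distinct coefficients are linearly independent modulo bipolar knots.
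\end{abstract}

\section{Introduction}

The topmost term of the knot Floer homology \cite{OSzKnot,RasThesis} of a fibered knot has rank one, so information about the monodromy has been sought in the term below it. Ni \cite{NiNote}, extending an argument of Baldwin--Hu--Sivek \cite{BHS}, used that term to show that the pseudo-Anosov monodromy of a hyperbolic L-space knot has no fixed points. Ni \cite{NiFixed} and Ghiggini--Spano \cite{GS} then bounded the number of fixed points in general.

Another basic invariant of the monodromy of a fibered knot $K$ is its fractional Dehn twist coefficient $c(K)$, which measures the rotation at the boundary. Baldwin--Ni--Sivek \cite{BNS} proved that the knot Floer complex detects right-veering monodromy, and hence the sign of $c(K)$ for hyperbolic $K$. The complex does not determine the value of $c(K)$. For example, $T_{3,4}$ and the $(2,3)$--cable of $T_{2,3}$ have the same complex, and their coefficients are $\frac1{12}$ and $\frac16$. We will show that the value is constrained by the \emph{maps} on the topmost term.

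All manifolds are smooth and oriented, and Floer homology has coefficients in $\F=\Z/2\Z$. Let $K_i\subset Y_i$, $i=0,1$, be fibered knots of the same genus $g\ge2$ in rational homology spheres. An {\it annular cobordism} $(W,A)$ from $K_0$ to $K_1$ is a connected cobordism $W$ from $Y_0$ to $Y_1$, together with an embedded annulus $A$ from $K_0$ to $K_1$ such that $[A]=0$ in $H_2(W,\partial W;\Z)$. Let $M_i$ be the zero surgery on $K_i$, and let $P_i\subset M_i$ be the closed fiber. The topmost term of knot Floer homology is isomorphic to
\[
HF^+(-M_i|P_i)=\bigoplus_{\langle c_1(\s),P_i\rangle=2-2g}HF^+(-M_i,\s)\cong\F .
\]
Zero surgery along $A$ produces a cobordism $\widehat W$ from $M_0$ to $M_1$, which we turn around and regard as a cobordism from $-M_1$ to $-M_0$. We say that $(W,A)$ {\it has a nonzero topmost map} if
\[
F^+_{\widehat W,\s}\co HF^+(-M_1|P_1)\to HF^+(-M_0|P_0)
\]
is nonzero for some Spin$^c$ structure $\s$.

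\begin{thm}\label{thm:Main}
Let $(W,A)$ be an annular cobordism from $K_0$ to $K_1$, where $K_0,K_1$ are fibered knots of the same genus $g\ge2$ in integer homology spheres, and $H_1(W;\Z)=0$. If $(W,A)$ has a nonzero topmost map, then
\[
c(K_0)\le c(K_1).
\]
\end{thm}

The pair $(W,A)$ need not be compatible with the two fibrations in any way. For instance, the topmost map is nonzero when $W$ is a Stein cobordism between the contact structures supported by $K_0$ and $K_1$, the first of these is fillable, and $A$ is an arbitrary smooth null-homologous annulus (Lemma~\ref{lem:Hyp}).

Our main application is to strongly quasipositive fibered knots in $S^3$. These are the fibered knots supporting the tight contact structure, or equivalently those with $\tau=g$ \cite{Hedden}, and we call them {\it tight}. L-space knots and positive braid knots are tight. Let $m(K)$ be the number of prime summands of $K$, and let $c_{\min}(K)$ be the least of their coefficients.

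\begin{thm}\label{thm:Definite}
Let $K_0,K_1\subset S^3$ be tight fibered knots of the same genus $g\ge2$. Suppose that there is an annular cobordism $(W,A)$ from $K_0$ to $K_1$ such that $W$ is negative definite and $H_1(W;\Z)=0$. Then $c(K_0)\le c(K_1)$ and
\[
m(K_0)\ge m(K_1).
\]
If $m(K_0)=m(K_1)$, then $c_{\min}(K_0)\le c_{\min}(K_1)$.
\end{thm}

Such a cobordism exists whenever $K_1$ is obtained from $K_0$ by changing any number of positive crossings to negative ones, since each change is a $(-1)$--surgery on an unknot with linking number zero. The intermediate knots are arbitrary.

\begin{cor}\label{cor:Torus}
Let $K$ be a prime tight fibered knot of genus $g\ge2$. If $K$ can be turned into $T_{2,2g+1}$ by changing positive crossings, then $K=T_{2,2g+1}$.
\end{cor}

Misev \cite{Misev} constructed tight fibered knots with pseudo-Anosov monodromy and the Seifert form of $T_{2,2g+1}$. So Corollary~\ref{cor:Torus} cannot be deduced from signatures, $\tau$ or Rasmussen's $s$.

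Following Cochran--Harvey--Horn \cite{CHH}, a knot is {\it $0$--bipolar} if it bounds a null-homologous disk both in a positive definite and in a negative definite simply connected $4$--manifold with boundary $S^3$. These knots form a subgroup $\mathcal B_0$ of the concordance group $\mathcal C$.

\begin{cor}\label{cor:Bipolar}
Prime tight fibered knots with pairwise distinct fractional Dehn twist coefficients are linearly independent in $\mathcal C/\mathcal B_0$.
\end{cor}

This applies to nontrivial L-space knots, which are prime \cite{Krc}. Baker \cite{Baker} and Abe--Tagami \cite{AT} showed that the slice-ribbon conjecture implies the independence of all prime tight fibered knots in $\mathcal C$. Corollary~\ref{cor:Bipolar} concerns a much coarser equivalence relation, to which ribbon arguments do not apply.

The closest earlier results known to us are the bound on $|c(K)|$ by the rank of Heegaard Floer homology due to Hedden--Mark \cite{HM}, and the formula of Feller--Hubbard \cite{FH} for the coefficient of a braid in terms of the $\Upsilon$ invariants of its powers. Some hypothesis like the one in Theorem~\ref{thm:Main} is to be expected, since slice fibered knots can have nonzero coefficient \cite{KR,He}.

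To prove Theorem~\ref{thm:Main}, we close up $\widehat W$ and use a theorem of Zemke \cite{ZemDual} to write the topmost map as the trace of an endomorphism $T$. In characteristic two, $\mathrm{tr}(T^2)=\mathrm{tr}(T)^2$, so the topmost map stays nonzero in every $2^r$--fold cyclic branched cover. This step is an analogue of the mod $p$ covering theorems for Seiberg--Witten invariants \cite{RW,Nak}. The covers multiply the coefficients by $2^r$, and the work of Honda--Kazez--Mati\'c \cite{HKM1,HKM2} determines a coefficient up to a bounded error.

This work was motivated by the question of whether knot Floer homology detects $T_{2,2g+1}$, which is known for $g\le2$ (see \cite{FRW}). We do not settle that question.

Section~\ref{sect:Pre} collects facts about open books. Section~\ref{sect:Zero} compares the topmost Floer group with the contact invariant, and Section~\ref{sect:Covers} treats cyclic covers. Theorem~\ref{thm:Main} is proved in Section~\ref{sect:Main}, and the remaining results in Section~\ref{sect:Sums}.

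\section{Preliminaries on open books}\label{sect:Pre}

Let $\varphi$ be a mapping class of a compact surface of genus $g\ge1$ with connected boundary. It determines an open book on a closed $3$--manifold $Y_\varphi$, with binding $K_\varphi$, supporting a contact structure $\xi_\varphi$. Let $\delta$ be the right-handed boundary Dehn twist. Then $Y_{\varphi^k}$ is the $k$--fold cyclic cover of $Y_\varphi$ branched along $K_\varphi$, and $Y_{\varphi\delta^{-j}}$ is the $\frac1j$--surgery on $K_\varphi$. The fractional Dehn twist coefficient satisfies
\begin{equation}\label{eq:FDTC}
c(\varphi^k\delta^j)=k\,c(\varphi)+j,\qquad |c(\varphi\psi)-c(\varphi)-c(\psi)|\le1;
\end{equation}
see \cite{IK,Mal}.

\begin{lem}\label{lem:Threshold}
If $c(\varphi)<0$, then $\xi_\varphi$ is overtwisted. If $c(\varphi)\ge4$, then $\xi_\varphi$ is weakly fillable.
\end{lem}
\begin{proof}
If $c(\varphi)<0$, then $\varphi$ is not right-veering, so $\xi_\varphi$ is overtwisted \cite{HKM1,KR}.

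Suppose $c(\varphi)\ge4$. Choose a pseudo-Anosov class $\beta$ such that $\varphi$ does not send the attracting lamination of $\beta$ to the repelling one. Then $\varphi\beta^n$ is pseudo-Anosov for large $n$ (see \cite{Ivanov}), so $\varphi=\varphi_1\varphi_2$ with both factors pseudo-Anosov. Moving a power of $\delta$ from one factor to the other, we arrange that $1\le c(\varphi_2)<2$. Then $c(\varphi_1)>1$ by (\ref{eq:FDTC}). A pseudo-Anosov open book with connected binding and $c\ge1$ is weakly fillable \cite{HKM2}. There is a Stein cobordism from $\xi_{\varphi_1}\sqcup\xi_{\varphi_2}$ to $\xi_\varphi$ \cite{BEV}, so $\xi_\varphi$ is weakly fillable.
\end{proof}

\begin{lem}\label{lem:Prime}
Let $K\subset S^3$ be a prime tight fibered knot of genus $g\ge1$. Then either $K=T_{p,q}$ and $c(K)=\frac1{pq}$, or $c(K)\ge\frac1{4g-2}$. In particular, $c(K)>0$.
\end{lem}
\begin{proof}
The monodromy is right-veering. Let $S$ be the piece of its Nielsen--Thurston decomposition which contains the boundary. If the monodromy is pseudo-Anosov on $S$, with $n$ prongs at $K$, then $c(K)$ is a positive multiple of $\frac1n$ \cite{HKM1,KR}. The Euler--Poincar\'e formula gives $n\le-2\chi(S)\le4g-2$.

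Otherwise, the outermost JSJ piece of the knot exterior is Seifert fibered. Since $K$ is prime, it is a $(p,q)$--torus knot or a $(p,q)$--cable of a nontrivial knot, with winding number $p\ge2$. In both cases $c(K)=\frac1{pq}$ \cite{KR}, so $q\ge1$. For a cable we have $2g\ge2p+(p-1)(q-1)$, which implies $4g-2\ge pq$.
\end{proof}

\section{The zero surgery and the contact invariant}\label{sect:Zero}

From now on, every $Y_\varphi$ is a $\Z/2\Z$--homology sphere. This class is closed under $\frac1j$--surgeries on the binding and under $2^r$--fold cyclic branched covers.

Put $Y=-Y_\varphi$ and $H=\widehat{HF}(Y)$. Let $C$ be a reduced knot Floer complex of $K_\varphi\subset Y$ over $\F[U,V]/(UV)$, summed over all Spin$^c$ structures. The variables $U$ and $V$ have Alexander gradings $-1$ and $1$. The part $C_s$ of $C$ in Alexander grading $s$ is the complex $\widehat A_s$ of \cite{OSzRat}.

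Setting $(U,V)=(0,1)$ or $(1,0)$ gives $\widehat{CF}(Y)$ at one of the two basepoints. We identify the two by moving the basepoint; the path is irrelevant in a $\Z/2\Z$--homology sphere \cite{ZemGraph}. We obtain the usual maps
\[
v,h\co H_*(C_s)\to H,\qquad \deg v-\deg h=2s .
\]

The complex $C$ has a single generator $b$ in its lowest Alexander grading $-g$. Its class in the homology of $C/(U,V-1)$ is the contact invariant $\theta=\theta(\varphi)\in H$ \cite{OSzContact}. Since $\partial b$ is divisible by $U$, the element $e=Vb\in C_{1-g}$ is a cycle, and
\begin{equation}\label{eq:e}
v(e)=\theta,\qquad h(e)=0.
\end{equation}
Let $\theta^+$ be the image of $\theta$ in $HF^+(Y)$. If $\xi_\varphi$ is overtwisted, then $\theta=0$ \cite{OSzContact}. If $\xi_\varphi$ is weakly fillable, then $\theta^+\ne0$, as $Y$ is a rational homology sphere \cite{OSzGenus}.

For the rest of this section, let $g\ge2$. Let $M$ be the zero surgery on $K_\varphi$, with fiber $P$, and let $Q$ be the trace of the surgery, regarded as a cobordism from $-M$ to $Y$. Every Spin$^c$ structure on $M$ extends uniquely over $Q$. Let $x$ be the generator of $HF^+(-M|P)$. The group $\widehat{HF}(-M|P)$ has a basis $\widehat x,\widehat y$ of elements of opposite $\Z/2\Z$--gradings, whose images in $HF^+$ are $x$ and $0$. Define
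\[
\kappa(\varphi)=F^+_Q(x)\in HF^+(Y),\qquad \widehat\kappa(\varphi)=\widehat F_Q(\widehat x)\in H .
\]
These are the classes compared with the contact invariant in \cite[Section~3]{OSzContact}. They are a priori homogeneous only modulo $2g-2$, so we prove directly the comparisons that we need.

\begin{lem}\label{lem:Filling}
Let $B$ be a weak filling of $\xi_\varphi$ with canonical Spin$^c$ structure $\mathfrak k$, regarded as a cobordism from $Y$ to $S^3$. Then $F^+_{B,\mathfrak k}(\kappa(\varphi))\ne0$.
\end{lem}
\begin{proof}
We follow \cite[Section~4]{OSzGenus}. By \cite{El}, there is a closed symplectic manifold $X=B\cup Q\cup B'$, where $B'$ is a Lefschetz fibration over a disk with symplectic fiber $P$ and $b_2^+(B')>1$. The mixed invariant of $(B',\mathfrak k)$ is $\epsilon x$ for some $\epsilon\in\F$. By the composition law, $\epsilon F^+_{B,\mathfrak k}(\kappa)$ has degree zero component
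\[
\sum_{n\in\Z}\Phi(X,\mathfrak k+n\,\mathrm{PD}[P]).
\]
Here $\Phi(X,\ttt)\in\F$ is the mixed invariant evaluated on $1$, which vanishes unless $c_1(\ttt)^2=2\chi(X)+3\sigma(X)$. Since $\langle c_1(\mathfrak k),P\rangle\neq0$, only $n=0$ contributes, and $\Phi(X,\mathfrak k)=1$ by \cite{OSzSymp}.
\end{proof}

\begin{lem}\label{lem:Compare}
\begin{enumerate}
\item[\rm(a)] If $\theta^+=0$, then $\kappa=0$.
\item[\rm(b)] If $\theta^+\ne0$, and some $a\in H_*(C_{1-g})$ has $v(a)=0$ and $h(a)=\theta$, then $\widehat\kappa=\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
For large $p$, the integer surgery sequence \cite[Theorem~9.19]{OSzAnn2} and the large surgery formula \cite{OSzKnot} give an exact sequence
\[
HF^+(-M|P)\xrightarrow{\ f\ }H_*(A^+_{1-g})\xrightarrow{\ G\ }HF^+(Y),
\]
and a compatible sequence for the hat theory. The map $G$ is the sum over all Spin$^c$ structures of the maps of the $2$--handle cobordism from $Y_p(K_\varphi)$ to $Y$. Its term of highest degree is $h$, and the next is $v$. In the hat theory, the other terms vanish for degree reasons when $p$ is large.

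We claim that
\begin{equation}\label{eq:vf}
v\circ f=F_Q.
\end{equation}
The map $f$ is induced by a cobordism from $(-M)\#L$ to $Y_p(K_\varphi)$, where $L$ is a lens space, by inserting a fixed generator for $L$. The union of this cobordism with the one defining $G$ is the boundary sum, along an arc, of $Q$ and a punctured disk bundle over $S^2$ with Euler number $-p$. In the Spin$^c$ structure with $\langle c_1,S^2\rangle=\pm(2n-1)p$, the disk bundle contributes the factor $U^{pn(n-1)/2}$. (This is the calculation which shows that $G\circ f=0$; see \cite[Section~3]{OSzInt}.) The two Spin$^c$ structures with $n=1$ are those defining $v$ and $h$. This proves (\ref{eq:vf}) in both theories.

(a) The chain map $h\co A^+_{1-g}\to CF^+(Y)$ is onto, and its kernel is spanned by $e$. So the kernel of $h$ on homology is spanned by the class $e^+$ of $e$. Suppose $f(x)\ne0$. Its component of highest degree lies in the kernel of $h$, so $e^+\ne0$. By (\ref{eq:e}), $G(e^+)=\theta^+=0$. Exactness gives $f(x)=e^+$, and then $\kappa=v(e^+)=0$. If $f(x)=0$, then $\kappa=0$ by (\ref{eq:vf}).

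(b) We have $(v+h)(e+a)=0$, so $e+a$ is in the image of $f$. By (\ref{eq:vf}), $\theta=v(e+a)$ lies in $\widehat F_Q(\widehat{HF}(-M|P))$. As $\theta$ is homogeneous, it equals $\widehat F_Q(\widehat x)$ or $\widehat F_Q(\widehat y)$. The latter maps to zero in $HF^+(Y)$.
\end{proof}

Now let $(W,A)$ be an annular cobordism from $K_{\varphi_0}$ to $K_{\varphi_1}$. The condition $[A]=0$ is equivalent to the existence of a class in $H^1(W\setminus A;\Z)$ taking the value $1$ on a meridian. Hence the two fibrations extend to a map from the exterior of $A$ to $S^1$, and the Seifert framings extend over $A$. In particular, $\widehat W$ is defined, it has a map to $S^1$ extending the fibrations of $M_0$ and $M_1$, and $P_0$ is homologous to $P_1$ in $\widehat W$. Hat cobordism maps are taken along a path parallel to a spanning arc of $A$.

\begin{lem}\label{lem:Natural}
\begin{enumerate}
\item[\rm(a)] If $(W,A)$ has a nonzero topmost map, then there is $\s\in\mathrm{Spin}^c(W)$ with
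\[
F^+_{W,\s}(\kappa(\varphi_1))=\kappa(\varphi_0),\qquad \widehat F_{W,\s}(\widehat\kappa(\varphi_1))=\widehat\kappa(\varphi_0).
\]
\item[\rm(b)] If $F^+_{W,\s}(\kappa(\varphi_1))\ne0$ for some $\s$, then $(W,A)$ has a nonzero topmost map.
\end{enumerate}
\end{lem}
\begin{proof}
In $W\cup Q_1$, the annulus $A$ and the core of the $2$--handle form a disk. A neighborhood of the union of this disk with $Y_0$ is $Q_0$, and its complement is $\widehat W$. Thus $W\cup Q_1=Q_0\cup\widehat W$.

Since $H^1(Y_1)=0$ and $H^1(\widehat W)\to H^1(M_0)$ is onto, a Spin$^c$ structure $\uu$ on this manifold is determined by its restrictions to the two pieces of either decomposition. So
\[
F_{W,\uu}\circ F_{Q_1,\uu}=F_{Q_0,\uu}\circ F_{\widehat W,\uu}.
\]
This gives (b) and the first equation in (a). If $F^+_{\widehat W,\uu}(x_1)=x_0$, then $\widehat F_{\widehat W,\uu}(\widehat x_1)$ is a $\Z/2\Z$--homogeneous lift of $x_0$, so it equals $\widehat x_0$. This gives the second equation.
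\end{proof}

\section{Cyclic covers and mixed invariants}\label{sect:Covers}

Let $\Lambda$ be the Novikov field over $\F$, with variable $t$.

\begin{thm}[Zemke {\cite[Theorems~1.1 and~1.5]{ZemDual}}]\label{thm:Trace}
Let $X$ be a closed $4$--manifold with $b_2^+>1$, and let $N\subset X$ be a closed, connected, nonseparating $3$--manifold. Let $E$ be $X$ cut open along $N$. Suppose that $\s\in\mathrm{Spin}^c(E)$ restricts to the same non-torsion Spin$^c$ structure on both copies of $N$. Then
\[
\mathrm{tr}\,F^+_{E,\s}=\sum_{\ttt|E=\s}\Phi(X,\ttt).
\]
If $\omega$ is a closed $2$--form on $X$, the trace of the perturbed map $F^+_{E,\s;\omega}$ on $HF^+(N,\s;\Lambda_\omega)$ equals, up to a power of $t$,
\[
\sum_{\ttt|E=\s}t^{\langle(\ttt-\ttt_0)\cup\omega,[X]\rangle}\,\Phi(X,\ttt),
\]
where $\ttt_0$ is any fixed Spin$^c$ structure.
\end{thm}

The groups involved are finite-dimensional and equal to the reduced groups, since $\s|N$ is non-torsion.

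\begin{lem}\label{lem:Frobenius}
Let $X,N$ be as in Theorem~\ref{thm:Trace}, with $H^2(X;\Z)$ torsion-free. Let $k$ be a power of $2$, and let $X_k$ be the $k$--fold cyclic cover dual to $N$. If $\Phi(X,\ttt)\ne0$ and $\ttt|N$ is non-torsion, then $\Phi(X_k,\ttt')\ne0$ for some $\ttt'$ which restricts to $\ttt|N$ on a lift of $N$.
\end{lem}
\begin{proof}
Choose $\omega$ so that $\alpha\mapsto\langle\alpha\cup\omega,[X]\rangle$ is injective on $H^2(X;\Z)$. Put $\s=\ttt|E$ and $T=F^+_{E,\s;\omega}$. The exponents in Theorem~\ref{thm:Trace} are distinct, so $\mathrm{tr}(T)\ne0$. Since $\Lambda$ has characteristic two,
\[
\mathrm{tr}(T^k)=\mathrm{tr}(T)^k\ne0.
\]
Cutting $X_k$ along one lift of $N$ gives the union $E_k$ of $k$ copies of $E$. By the composition law for perturbed maps \cite{JZ}, $T^k$ is a linear combination of the maps of $E_k$, perturbed by the pull-back of $\omega$, in the Spin$^c$ structures restricting to $\s$ on each copy. One of these maps has nonzero trace. As $b_2^+(X_k)\ge b_2^+(X)$, we conclude by applying Theorem~\ref{thm:Trace} to $X_k$.
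\end{proof}

\begin{prop}\label{prop:Covers}
Let $(W,A)$ satisfy the hypotheses of Theorem~\ref{thm:Main}, and let $k$ be a power of $2$. Then the $k$--fold cyclic branched cover $(W_k,A_k)$ is an annular cobordism with a nonzero topmost map.
\end{prop}
\begin{proof}
Since $H_1(W)=0$ and $[A]=0$, we have $H_1(W\setminus A)\cong H_1(\widehat W)\cong\Z$. The map to $S^1$ lifts to the exterior of $A_k$ with degree one on the meridian, so $[A_k]=0$. The zero surgery cobordism $\widehat W_k$ is the $k$--fold cyclic cover of $\widehat W$.

Every mapping class of a closed surface is a product of right-handed Dehn twists about nonseparating curves. So there is a Lefschetz fibration $Z$ over an annulus, with nonseparating vanishing cycles, which is a cobordism from $-M_0$ to $-M_1$ extending their fibrations. After fiber sums, we may assume $b_2^+(Z)>1$. By \cite[Section~5]{OSzSymp}, the map $F^+_{Z,\uu}$ is an isomorphism of the topmost groups for some $\uu$. Let
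\[
X=\widehat W\cup Z .
\]
The Mayer--Vietoris sequence gives $H_1(X)\cong\Z^2$, so $H^2(X)$ is torsion-free. Write $P$ for the common homology class of the fibers.

Apply Theorem~\ref{thm:Trace} to the cut $M_1$. For compatible Spin$^c$ structures $\s$ on $\widehat W$ and $\uu$ on $Z$ whose Chern classes take the value $2-2g$ on $P$, we obtain
\begin{equation}\label{eq:Close}
\mathrm{tr}\big(F^+_{Z,\uu}\circ F^+_{\widehat W,\s}\big)=\sum_{\ttt|\widehat W=\s,\ \ttt|Z=\uu}\Phi(X,\ttt).
\end{equation}
Because $b_1(M_0)=b_1(M_1)=1$, the Spin$^c$ structures in this sum differ by multiples of $\mathrm{PD}[P]$. They have distinct values of $c_1^2$, so at most one term is nonzero. By hypothesis, the left side is nonzero for some $\s,\uu$. Hence $\Phi(X,\ttt)\ne0$ for some $\ttt$ with $\langle c_1(\ttt),P\rangle=2-2g$.

Next we cut $X$ in the transverse direction. The map $\widehat W\to S^1$ extends over $Z$, so that the preimage in $Z$ of a regular value is $P\times[0,1]$. Let $N$ be the component of the preimage in $X$ which contains $P\times[0,1]$. It meets a section of $M_0$ once, so it is nonseparating. Also, $N\cap\widehat W$ is dual to the generator of $H^1(\widehat W)$, since this group injects into $H^1(M_0)$. Thus the cover dual to $N$ is $X_k=\widehat W_k\cup Z_k$, where $Z_k$ covers $Z$.

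As $P\subset N$, the restriction $\ttt|N$ is non-torsion. Lemma~\ref{lem:Frobenius} gives $\ttt'$ with $\Phi(X_k,\ttt')\ne0$ and $\langle c_1(\ttt'),P\rangle=2-2g$. The boundary components of $\widehat W_k$ still have $b_1=1$, because $k$ is a prime power. So (\ref{eq:Close}) holds for $X_k$, again with at most one nonzero term. Therefore $F^+_{\widehat W_k,\ttt'}$ is nonzero on the topmost group.
\end{proof}

\section{Proof of the main theorem}\label{sect:Main}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $\varphi_i$ be the monodromy of $K_i$, and suppose $c(\varphi_0)>c(\varphi_1)$. Choose a power $k$ of $2$ and an integer $j$ with
\[
k\,c(\varphi_1)<j\le k\,c(\varphi_0)-4,
\]
and put $\psi_i=\varphi_i^k\delta^{-j}$. By (\ref{eq:FDTC}) and Lemma~\ref{lem:Threshold}, $\xi_{\psi_1}$ is overtwisted and $\xi_{\psi_0}$ is weakly fillable. So $\kappa(\psi_1)=0$ by Lemma~\ref{lem:Compare}(a), and $\kappa(\psi_0)\ne0$ by Lemma~\ref{lem:Filling}.

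Performing $\frac1j$--surgery along $A_k\subset W_k$ gives an annular cobordism from $K_{\psi_0}$ to $K_{\psi_1}$. Its zero surgery cobordism is still $\widehat W_k$, so it has a nonzero topmost map by Proposition~\ref{prop:Covers}. By Lemma~\ref{lem:Natural}(a), a linear map sends $\kappa(\psi_1)$ to $\kappa(\psi_0)$, a contradiction.
\end{proof}

\begin{lem}\label{lem:Hyp}
An annular cobordism $(W,A)$ between fibered knots in integer homology spheres, with $H_1(W;\Z)=0$, has a nonzero topmost map in each of the following cases.
\begin{enumerate}
\item[\rm(a)] $Y_0=Y_1=S^3$, the knot $K_1$ is tight, and $W$ is negative definite.
\item[\rm(b)] $W$ is a Stein cobordism from $\xi_{\varphi_0}$ to $\xi_{\varphi_1}$, and $\xi_{\varphi_0}$ is weakly fillable.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:Natural}(b), it suffices to find $\s$ with $F^+_{W,\s}(\kappa(\varphi_1))\ne0$.

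In case (a), $\kappa(\varphi_1)\ne0$ by Lemma~\ref{lem:Filling} applied to $B^4$. By Donaldson's theorem, some $\s$ satisfies $c_1(\s)^2+b_2(W)=0$. Then $F^\infty_{W,\s}$ is an isomorphism of degree zero \cite[Section~9]{OSzAbs}, so $F^+_{W,\s}$ is an automorphism of $HF^+(S^3)$.

In case (b), a filling $B$ of $\xi_{\varphi_0}$ gives a filling $B\cup W$ of $\xi_{\varphi_1}$. Apply Lemma~\ref{lem:Filling} to $B\cup W$ and use the composition law.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Torus}]
Theorem~\ref{thm:Main} and Lemma~\ref{lem:Hyp}(a) give $c(K)\le\frac1{4g+2}$. By Lemma~\ref{lem:Prime}, $K=T_{p,q}$ with $pq\ge4g+2=2(p-1)(q-1)+2$. This says $(p-2)(q-2)\le0$.
\end{proof}

\section{Connected sums and the rational surgery formula}\label{sect:Sums}

A composite fibered knot has coefficient zero, so we need a finer invariant. We use the notation of Section~\ref{sect:Zero}, now allowing $g=1$. Define linear relations
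\[
R_s=\{(v(a),h(a))\mid a\in H_*(C_s)\}\subset H\times H,
\]
and let $R_s^\perp\subset H^*\times H^*$ consist of the pairs $(\alpha,\beta)$ such that $\alpha(y)=\beta(z)$ for all $(y,z)\in R_s$. They have the following properties.

\begin{enumerate}
\item[(R1)] If $(y,z)\in R_s$, then $(y,0)\in R_{s+1}$ and $(0,z)\in R_{s-1}$.
\item[(R2)] For a connected sum, the tensor product of a pair in $R_s$ with a pair in $R_{s'}$ lies in $R_{s+s'}$. The same holds for $R^\perp$.
\item[(R3)] If $(W,A)$ is an annular cobordism, then $\widehat F_{W,\s}$ sends $R_s(\varphi_1)$ into $R_s(\varphi_0)$, and sends $\theta(\varphi_1)$ to a multiple of $\theta(\varphi_0)$.
\end{enumerate}

For (R1), multiply a cycle by $V$ or by $U$. The first part of (R2) is the K\"unneth formula, which is compatible with both basepoints \cite{OSzKnot,ZemSum}.

For the second part, let $C^*$ be the dual complex over $\mathcal R=\F[U,V]/(UV)$. The cokernel of $\mathcal R\to\F[V^{\pm1}]\oplus\F[U^{\pm1}]$ is the graded $\F$--dual of $\mathcal R$. Tensoring with $C^*$ gives an exact sequence
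\[
H_*((C^*)_{-s})\xrightarrow{(v,h)}H^*\oplus H^*\xrightarrow{v^*+h^*}H_*(C_s)^* .
\]
So $R_s^\perp$ is the relation $R_{-s}$ of $C^*$, and the first part applies to it.

For (R3), use the link cobordism map of $A$, decorated with two spanning arcs \cite{ZemLink}. Since $[A]=0$, it preserves the Alexander grading \cite{ZemGr}, and both of its specializations $(U,V)=(0,1),(1,0)$ induce $\widehat F_{W,\s}$.

\begin{defn}
For $d\ge1$, let $\ell_d(\varphi)$ be the least $l\ge1$ for which there are $y_0,\dots,y_l\in H$ with
\[
y_0=\theta(\varphi),\qquad y_l=0,\qquad (y_i,y_{i-1})\in R_{d-g}\quad(1\le i\le l).
\]
If there is no such $l$, put $\ell_d(\varphi)=\infty$.
\end{defn}

\begin{lem}\label{lem:Length}
If $c(\varphi)\ge0$, then $c(\varphi)-4<\ell_1(\varphi)\le c(\varphi)+2$.
\end{lem}
\begin{proof}
Fix $j\ge1$. We first locate $\theta(\varphi\delta^{-j})$ in the rational surgery formula, in the manner of Mark--Tosun \cite{MT}. The manifold $-Y_{\varphi\delta^{-j}}$ is the $(-\frac1j)$--surgery on $K_\varphi\subset Y$. By \cite{OSzRat}, its $\widehat{HF}$ is the homology of the mapping cone of
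\[
D\co\bigoplus_{n\in\Z}H_*(C_{\lfloor n/j\rfloor})\to\bigoplus_{n\in\Z}H,\qquad D(a)_n=v(a_n)+h(a_{n+1}).
\]
Let $\iota_n$ be the map induced by the inclusion of the $n$th copy of $H$, and put $n_0=(1-g)j-1$. We claim that
\begin{equation}\label{eq:Column}
\theta(\varphi\delta^{-j})=\iota_{n_0}(\theta).
\end{equation}

Attach $(-1)$--framed $2$--handles to $Y$ along $j$ boundary-parallel curves in a page. Summed over Spin$^c$ structures, the induced map sends $\theta$ to $\theta(\varphi\delta^{-j})$. Indeed, each handle induces an isomorphism on $\widehat{HFK}$ in Alexander grading $-g$, by the exact triangle of \cite[Section~8]{OSzKnot}. The third term of that triangle vanishes: after page-framed surgery the knot is trivial, and the adjunction inequality excludes Spin$^c$ structures with $|\langle c_1,P\rangle|=2g$.

After handle slides, this cobordism consists of a chain of $j-1$ unknots of framing $-2$, which produces $Y\#L$ for a lens space $L$, followed by the rational surgery cobordism. The first part induces $y\mapsto y\otimes\eta$, where $\eta\in\widehat{HF}(L)$ depends only on $j$. The maps of the second part are the $\iota_n$, and the residue of $n$ modulo $j$ records the Spin$^c$ structure on $L$ (\cite[Sections~6 and~7]{OSzRat}; see also \cite[Section~5]{MT}). Hence
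\[
\theta(\varphi\delta^{-j})=\sum_n\epsilon_n\,\iota_n(\theta),
\]
where $\epsilon_n\in\F$ depends only on $j$ and on $n$ modulo $j$.

For $n>n_0$, we have $(\theta,0)\in R_{\lfloor n/j\rfloor}$ by (\ref{eq:e}) and (R1), so $\iota_n(\theta)=0$. For $s\le-g$, the map $h$ is an isomorphism on $H_*(C_s)$, and the image of $v$ lies in the span of $\theta$. Since $\deg v\ne\deg h$, we get $(0,\theta)\in R_s$. So $\iota_n(\theta)=0$ for $n<n_0$ as well. Finally, $\epsilon_{n_0}=\epsilon_{-1}$ is independent of $\varphi$. It equals $1$, as we see by taking $\varphi\delta^{-j}$ to be the monodromy of $T_{2,3}$. This proves (\ref{eq:Column}).

If $\ell_1(\varphi)\le j$, a sequence $y_0,\dots,y_j=0$ as in the definition gives elements $a_{n_0+1},\dots,a_{n_0+j}$ which show that $\iota_{n_0}(\theta)=0$. Then $c(\varphi)-j<4$ by Lemma~\ref{lem:Threshold}. This is the lower bound.

For the upper bound, take $j=\lfloor c(\varphi)\rfloor+1$. Then $\iota_{n_0}(\theta)=0$ by Lemma~\ref{lem:Threshold}. So there is a finitely supported $a$ such that $D(a)$ equals $\theta$ in position $n_0$ and vanishes elsewhere. Since $h$ is injective on the summands with $n\le n_0$, the least $n$ with $a_n\ne0$ is larger than $n_0$. Put $y_0=\theta$ and $y_i=v(a_{n_0+i})$. Then $(y_i,y_{i-1})\in R_{1-g}$ for $1\le i\le j$, and $(y_{j+1},y_j)\in R_{2-g}$. By (R1), $(0,y_j)\in R_{1-g}$, so $\ell_1(\varphi)\le j+1$.
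\end{proof}

\begin{lem}\label{lem:Sum}
Let $\varphi$ be the boundary connected sum of $\rho_1,\dots,\rho_m$, each of positive genus and with $c(\rho_r)\ge0$. Then
\[
\ell_m(\varphi)=\min_r\ell_1(\rho_r),\qquad\text{and}\qquad \ell_d(\varphi)=1\ \text{ for }d<m.
\]
\end{lem}
\begin{proof}
Let $l$ be the minimum. Each $\ell_1(\rho_r)$ is finite by Lemma~\ref{lem:Length}. Truncate the corresponding sequences at index $l$ and take their tensor product. We have $\theta(\varphi)=\bigotimes_r\theta(\rho_r)$ and $\sum_r(1-g(\rho_r))=m-g$. By (R2), the product sequence shows that $\ell_m(\varphi)\le l$. Applying (R1) to its first step gives $\ell_d(\varphi)=1$ for $d<m$.

It remains to show that $\ell_m(\varphi)>n$ whenever $1\le n<l$. Consider one summand $\rho_r$, and write $R$ for its relation $R_{1-g(\rho_r)}$. Put $D_0=0$ and
\[
D_i=\{z\mid (y,z)\in R\text{ for some }y\in D_{i-1}\}.
\]
Since $\theta(\rho_r)\notin D_n$, there is a functional $\alpha_0$ vanishing on $D_n$ with $\alpha_0(\theta(\rho_r))=1$. Suppose $\alpha_{i-1}$ vanishes on $D_{n-i+1}$. Then the rule
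\[
\alpha_i(y+y')=\alpha_{i-1}(z),\qquad (y,z)\in R,\quad y'\in D_{n-i},
\]
is well defined, and we extend it linearly. Thus $\alpha_i$ vanishes on $D_{n-i}$, and $(\alpha_i,\alpha_{i-1})\in R^\perp$.

Taking tensor products over $r$ and using (R2), we obtain functionals $\beta_0,\dots,\beta_n$ for $\varphi$ with $\beta_0(\theta(\varphi))=1$ and $(\beta_i,\beta_{i-1})\in R_{m-g}^\perp$. Any sequence $(y_i)$ as in the definition of $\ell_m(\varphi)$ then satisfies $\beta_i(y_i)=1$ for $i\le n$, so it cannot reach zero by step $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Definite}]
By Lemma~\ref{lem:Hyp}(a), Theorem~\ref{thm:Main} applies and gives $c(K_0)\le c(K_1)$. Write $m_i=m(K_i)$. If $m_1=1$, there is nothing more to prove, so assume $m_1\ge2$.

The prime summands of $K_i$ are fibered, and they are tight because $\tau$ and $g$ are additive. By Lemma~\ref{lem:Prime}, their coefficients are positive. Let $k$ be a power of $2$ with $k\,c_{\min}(K_i)\ge4$ for $i=0,1$. Then $\xi_{\varphi_i^k}$ is a connected sum of weakly fillable contact structures, so $\theta^+(\varphi_i^k)$ and $\widehat\kappa(\varphi_i^k)$ are nonzero.

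Lemma~\ref{lem:Sum} gives $\ell_1(\varphi_1^k)=1$. Hence $\widehat\kappa(\varphi_1^k)=\theta(\varphi_1^k)$ by Lemma~\ref{lem:Compare}(b). By Proposition~\ref{prop:Covers} and Lemma~\ref{lem:Natural}(a), some $\widehat F_{W_k,\s}$ sends this class to $\widehat\kappa(\varphi_0^k)\ne0$. By (R3), the image is $\theta(\varphi_0^k)$, and
\begin{equation}\label{eq:Monotone}
\ell_d(\varphi_0^k)\le\ell_d(\varphi_1^k)\qquad\text{for all }d.
\end{equation}
On the other hand, Lemmas~\ref{lem:Length} and~\ref{lem:Sum} give
\[
k\,c_{\min}(K_i)-4<\ell_{m_i}(\varphi_i^k)\le k\,c_{\min}(K_i)+2 .
\]
Take $d=m_0$ in (\ref{eq:Monotone}). If $m_0<m_1$, the right side equals $1$ while the left side tends to infinity with $k$, which is impossible. If $m_0=m_1$, we divide by $k$ and let $k\to\infty$ to get $c_{\min}(K_0)\le c_{\min}(K_1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Bipolar}]
A nontrivial relation gives $K\#-J\in\mathcal B_0$, where $K$ and $J$ are connected sums of knots from disjoint subsets of the family, not both empty. Thus there are simply connected negative definite cobordisms containing null-homologous annuli from $K$ to $J$ and from $J$ to $K$. By \cite{OSzTau}, $\tau(K)=\tau(J)$, so $K$ and $J$ have the same positive genus.

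If the genus is one, both knots are $T_{2,3}$, contrary to disjointness. Otherwise, Theorem~\ref{thm:Definite} applies in both directions. It gives $m(K)=m(J)$, and then $c_{\min}(K)=c_{\min}(J)$. So two different members of the family have the same coefficient, a contradiction.
\end{proof}

\end{document}
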